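\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Multiplicity of CR maps]{The multiplicity of CR maps between closed
$SU(\ell,m)$-orbits in Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{homogeneous CR manifold, CR map, minimal orbit, gap phenomenon}
\subjclass[2020]{32V40, 32H35, 32M10, 14M15}

\begin{abstract}
We study germs of smooth CR maps between closed orbits of indefinite unitary
groups in Grassmannians, with Levi signatures $d\geq1$ and $d'$. We show that, up
to a null term, every such map is obtained from finitely many copies of the
tautological bundle by a linear map preserving Hermitian forms. We then find the
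optimal bound for the number of copies in terms of $d$ and $d'$, both for
arbitrary maps and for transversal embeddings. The case of one copy contains the
rigidity theorem of S.-Y.~Kim for $d'<2d$. We also obtain a local gap theorem for
Shilov boundaries of type I domains of any rank.
\end{abstract}

\maketitle

\section{Introduction}

The rigidity theory of holomorphic maps between spheres goes back to Poincar\'e
and Alexander. In small codimension such maps are linear; see Huang \cite{H99}
and the references there. In higher codimension, Huang--Ji--Yin \cite{HJY}
conjectured a sequence of gaps in the minimal target dimension. Gao--Ng
\cite{GN24} established gaps of all orders with smaller intervals, and a proof of
the conjecture was recently given in a preprint of Wang--Yue--Zhou \cite{WYZ}.
For Shilov boundaries of type I domains, rigidity is due to Kim--Zaitsev
\cite{KZ}, and gap theorems to Gao \cite{G26a,G26b}.

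When the Levi form is indefinite, its signature takes the place of the
codimension. For hyperquadrics this was shown by Baouendi--Huang \cite{BH} and
Baouendi--Ebenfelt--Huang \cite{BEH}, and developed by Grundmeier--Lebl--Vivas
\cite{GLV}, Huang--Lu--Tang--Xiao \cite{HLTX} and Gao--Ng \cite{GN21}. Closed
orbits in Grassmannians were treated by Ng \cite{Ng} and Kim \cite{K}.

Let $1\leq q\leq\ell\leq m$ and $p=\ell+m-q>q$. Let $V=\C^{p+q}$ carry a Hermitian
form with $\ell$ negative and $m$ positive squares. The null $q$-planes form the
closed $SU(\ell,m)$-orbit $S^\ell_{q,p}$ in the Grassmannian $Gr(q,V)$. Put
$$d=\ell-q,\qquad e=m-q,\qquad n=p-q=d+e.$$
Primed letters refer to a second orbit, with $1\leq q'\leq\ell'\leq m'$. A germ of
a CR map is \emph{transversal} if its differential is injective on the quotient of
the tangent space by the complex tangent space, as a map into the corresponding
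quotient for the target. The main theorem of \cite{K} says that, if $q>1$ and
$d'<2d$, a transversal CR embedding $S^\ell_{q,p}\to S^{\ell'}_{q',p'}$ is a
standard embedding up to a null term.

Our aim is to remove all of these hypotheses. Represent a $q$-plane by a matrix
$Z$ whose rows span it, and a map $f$ by a holomorphic matrix $F(Z)$ whose $q'$
rows span $f(Z)$. Given signs $\eps_1,\dots,\eps_r$, equip $V^r$ with the direct
sum of the forms $\eps_i\langle\,,\rangle$. We look for an expression
\begin{equation}\label{form}
F(Z)=\iota\big(A_1(Z)Z,\dots,A_r(Z)Z\big)+F_2(Z),
\end{equation}
where
\begin{itemize}
\item $A_1,\dots,A_r$ are holomorphic $q'\times q$ matrices;
\item $\iota$ is a fixed linear map into $V'$, applied row by row, which is defined
on the span in $V^r$ of the rows of all $(A_1(Z)Z,\dots,A_r(Z)Z)$ and preserves the
Hermitian forms (it need not be injective);
\item the rows of $F_2$ lie in a fixed null subspace $N$ orthogonal to the image of
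$\iota$.
\end{itemize}
Every holomorphic matrix \eqref{form} of rank $q'$ defines a CR map between the
orbits. We call the least possible $r$ the \emph{multiplicity} $\mu(f)$.

\begin{theorem}\label{main}
Let $q<\ell$ and let $f:(S^\ell_{q,p},Z_0)\to S^{\ell'}_{q',p'}$ be a germ of a
smooth CR map.
\begin{enumerate}
\item[(a)] $f$ is of the form \eqref{form}, that is, $\mu(f)<\infty$.
\item[(b)] We have $\mu(f)\leq k$ whenever $0\leq k\leq d$ and
\begin{equation}\label{ineq-b}
d'<(k+1)d-\binom k2 .
\end{equation}
\item[(c)] If $q>1$ and $f$ is transversal, then $\mu(f)\leq k$ whenever
$1\leq k\leq d+1$ and
\begin{equation}\label{ineq-c}
d'<(k+1)d-\binom{k-1}2 .
\end{equation}
\item[(d)] These bounds are optimal. For every source orbit and every $k$ as in
{\rm(b)}, resp.\ {\rm(c)}, there is a map, resp.\ a transversal embedding, of
multiplicity $k+1$ for which the two sides of the inequality are equal. If
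$d'\geq d(d+3)/2$, resp.\ $d'\geq d(d+5)/2$, then the multiplicity of maps, resp.\
of transversal embeddings, has no bound in terms of $q,d,d'$.
\end{enumerate}
\end{theorem}

The numbers $d(d+3)/2$ and $d(d+5)/2$ are the right-hand sides of \eqref{ineq-b}
and \eqref{ineq-c} for the largest $k$. Hence the theorem determines the supremum
of the multiplicity for all $q,d,d'$. Its first two cases read as follows.

\begin{corollary}\label{cor-one}
Let $f$ be as in Theorem~\ref{main}. If $d'<d$, all planes $f(Z)$ lie in one null
subspace. If $d'<2d$, then $F(Z)=\iota(A(Z)Z)+F_2(Z)$. If in addition $f$ is
transversal, then $q'\geq q$ and $F$ can be chosen so that
$$F(Z)=\begin{pmatrix}\iota(Z)\\0\end{pmatrix}+F_2(Z),\qquad \dim N\leq\ell'-\ell,$$
where $\iota:V\to V'$ is a linear embedding preserving the forms up to sign.
\end{corollary}

The last assertion gives Kim's theorem; the null space used in \cite{K} corresponds
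to $f(Z_0)+N$. For $q=q'=1$ the corollary is known \cite{BH,BEH,GN21}. The
following variant of Theorem~\ref{main} also covers the Shilov boundaries
$S^q_{q,p}$.

\begin{theorem}\label{codim}
Let $q\leq\ell$ and let $f$ be a germ of a holomorphic map sending
$(S^\ell_{q,p},Z_0)$ into $S^{\ell'}_{q',p'}$. If $0\leq 2k\leq n$ and
$$n'<(k+1)n-k(k-1),$$
then $\mu(f)\leq k$. In this case, and also in {\rm(b)} and {\rm(c)} above,
\eqref{form} holds with either $r=0$, or $1\leq r\leq k$ and
\begin{equation}\label{signs}
r_+d+r_-e-\binom{r-1}2\leq d',\qquad r_+e+r_-d-\binom{r-1}2\leq e',
\end{equation}
where $r_\pm$ is the number of $\eps_i$ equal to $\pm1$.
\end{theorem}

\begin{corollary}\label{cor-gap}
Let $f$ be a germ of a holomorphic map sending $(S^q_{q,p},Z_0)$ into
$S^{q'}_{q',p'}$. Assume that $k\geq0$, $n\geq14$, $n>\binom{k+1}2$ and
$n'<(k+1)n-\binom k2$. Then $f(Z)=N\oplus g(Z)$, where $N$ is a fixed null subspace
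and $g(Z)$ lies in a fixed nondegenerate subspace of $N^\perp$ with at most $kq$
negative and at most $kp$ positive squares.
\end{corollary}

For $q=q'=1$, Corollary~\ref{cor-gap} is the gap statement of \cite{HJY,WYZ} for
$p\geq15$, and we claim no novelty there. A fixed block $N$ was found by Gao under
the weaker condition $n'<(k+1)n$, when $q=1$ \cite{G26a} or when $f$ is holomorphic
near the whole closed domain \cite{G26b}. Our statement is local for every $q$, and
it also bounds the number of positive squares. For scalar results related to the
case $k=1$ of Theorem~\ref{codim}, see Xiao \cite{X} and Gao \cite{G24}. We do not
claim that the bound in Theorem~\ref{codim} is optimal for every signature.

Several ingredients come from earlier work. Maximal null subspaces are used in
\cite{Ng,K,GN21}. Restriction along generic flags, combined with the orthogonality
of the images of $L$ and $L^\perp$, is the method of \cite{GN24}, also used in
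\cite{WYZ}. The diagonal values of the matrix $C$ below form the Choi matrix of the
normal derivative of the map, which appears in \cite{G26b}. The main new steps are
a polynomial factorization of $C$ off the diagonal and the vanishing of the
remainder.

In \S2 we replace $F$ by a polynomial matrix and prove Theorem~\ref{main}(a). In
\S3 we estimate spaces of matrices on subgrassmannians, and in \S4 we factor $C$.
The proofs are completed in \S5.

\section{Preliminaries and polynomial frames}

Vectors are rows, and the forms on $V$ and $V'$ have matrices $J$ and $J'$. Choose
a basis of $V$ in which
$$J=\begin{pmatrix}0&0&I_q\\0&J_0&0\\I_q&0&0\end{pmatrix},\qquad Z_0=(I_q,0,0).$$
Here $J_0$ has $d$ negative and $e$ positive eigenvalues. Let $\Omega$ be the affine
chart consisting of all $Z=(I_q,z,u)$. For $W=(I_q,w,v)$ put
$$Q(Z,W)=ZJW^*=u+v^*+zJ_0w^*,\qquad \Sigma=\{Q=0\}.$$
The second variable always carries the conjugate complex structure. Thus $\Sigma$
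is isomorphic to an affine space, and the entries of $Q$ are coordinates transverse
to it. \emph{Generic} means belonging to a suitable nonempty Zariski open set. Since
$U(\ell,m)$ is Zariski dense in $GL(V)$, the null subspaces of any dimension
$\leq\ell$ are Zariski dense in their Grassmannian.

If $d\geq1$, the convex hull of the values $zJ_0z^*$ of the Levi form is the space
of all Hermitian matrices. By the theorem of Boggess--Polking \cite{BP}, smooth CR
functions then extend holomorphically to a full neighborhood. So in all our
statements $F$ is holomorphic near $Z_0$. As $\Sigma$ is the complexification of
$S^\ell_{q,p}\cap\Omega$, we have
\begin{equation}\label{orth}
F(Z)J'F(W)^*=0\quad\text{on }\Sigma\text{ near }(Z_0,Z_0).
\end{equation}

\begin{lemma}\label{gram}
A holomorphic matrix $F$, with any number of rows, is of the form \eqref{form} if
and only if
\begin{equation}\label{kernel}
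F(Z)J'F(W)^*=\sum_{i=1}^r\eps_iA_i(Z)Q(Z,W)A_i(W)^*.
\end{equation}
\end{lemma}

\begin{proof}
Clearly \eqref{form} implies \eqref{kernel}. Conversely, put
$\widetilde F=(A_1Z,\dots,A_rZ)$. Let $B\subset V^r$ and $B'\subset V'$ be the spans
of the rows of all values of $\widetilde F$ and $F$, and let $N=B'\cap B'^\perp$. By
\eqref{kernel}, corresponding rows have the same inner products. So if a linear
combination of rows of values of $\widetilde F$ vanishes, the same combination for
$F$ lies in $N$. This gives a form preserving surjection $B\to B'/N$. Lift it to a
map $\iota$ onto a complement of $N$ in $B'$, and put $F_2=F-\iota(\widetilde F)$.
\end{proof}

The next lemma uses the classical argument of rationality along Segre varieties;
compare \cite{F89}.

\begin{lemma}\label{hull}
We have $F=TH$, where $T$ is holomorphic near $Z_0$ and $H$ is a polynomial matrix on
$\Omega$ with $H(Z)J'H(W)^*=0$ on $\Sigma$.
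\end{lemma}

\begin{proof}
For a germ $Y$ at $Z_0$ of a holomorphic matrix with rows in $V'$, let $Y^\dagger$ be
the module of germs of holomorphic rows $x$ with $x(Z)J'Y(W)^*=0$ on $\Sigma$. We
claim that $Y^\dagger$ is generated by finitely many polynomial rows.

For $Z$ near $Z_0$, the planes $W\perp Z$ near $Z_0$ are parametrized by small $w$.
Let $g(Z)\subset V'$ be the space of vectors orthogonal to the rows of all these
$Y(W)$. It is cut out by linear equations holomorphic in $Z$. Hence $g$ is a
holomorphic map into a Grassmannian outside a proper analytic subset. Fix
$W_1=(I_q,w_1,v_1)$ near $Z_0$, and let $Z$ vary in the affine space
$\{Z\perp W_1\}$. Then $W\perp Z$ means
$$v^*=v_1^*-zJ_0(w-w_1)^*,$$
so the Taylor coefficients of $Y(W)^*$ in $\bar w-\bar w_1$ are polynomials in $z$.
Therefore $g$ is rational on this affine space. The directions
$(\dot z,-\dot zJ_0w_1^*)$ of these spaces span all directions as $w_1$ varies, and
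for each $w_1$ one of the spaces passes through any given point near $Z_0$. So $g$
is separately rational in suitable linear coordinates. A holomorphic function on a
polydisc which is separately rational is rational \cite[Ch.~IX]{BM}. Hence $g$ is
rational, and $Y^\dagger=\{x:xD=0\}$ for a polynomial matrix $D$. The claim follows
because the ring of convergent power series is flat over the polynomial ring.

Let $G$ and $H$ be polynomial matrices whose rows generate $F^\dagger$ and
$G^\dagger$, respectively. By Hermitian symmetry the rows of $F$ lie in $G^\dagger$,
so $F=TH$. By \eqref{orth} we also have $F=T_1G$. Therefore the rows of $H$ lie in
$F^\dagger$, so $H=T_2G$. Since $H(Z)J'G(W)^*=0$ on $\Sigma$, the lemma follows.
\end{proof}

We fix $H$ and denote its number of rows by $\kappa$. Its generic rank is at least
$q'$. Put
$$K(Z,W)=H(Z)J'H(W)^*.$$
An identity \eqref{kernel} for $H$ gives one for $F$, with $TA_i$ in place of $A_i$.

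\begin{proof}[Proof of Theorem~\ref{main}(a)]
The entries of $K$ lie in the polynomial ideal generated by those of $Q$. So $K$ is a
finite sum of terms $A(Z)QB(W)^*$ with polynomial $A,B$. Since $K(W,Z)^*=K(Z,W)$, we
may replace these terms by
$$\tfrac12(AQB^*+BQA^*)=\tfrac14(A+B)Q(A+B)^*-\tfrac14(A-B)Q(A-B)^*.$$
Now apply Lemma~\ref{gram}.
\end{proof}

Define a polynomial $\kappa q\times\kappa q$ matrix $C$ on $\Sigma$ by the expansion
\begin{equation}\label{C}
K_{ab}=\sum_{\alpha,\beta}C_{a\alpha,b\beta}\,Q_{\alpha\beta}+O(|Q|^2).
\end{equation}
It is unique, and so $C(W,Z)^*=C(Z,W)$. We identify columns of length $\kappa q$
with $\kappa\times q$ matrices.

\begin{lemma}\label{trans}
If $q>1$ and $f$ is transversal, then for generic $(Z,W)\in\Sigma$ the column space of
$C(Z,W)$ contains a matrix of rank at least $2$.
\end{lemma}

\begin{proof}
The condition is Zariski open, so it is enough to check it at $(Z_0,Z_0)$. Write
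$C(Z_0,Z_0)=\sum\pm X_i\otimes\overline{X_i}$ with $X_i$ in the column space, and put
$\Phi(X)=\sum\pm X_iXX_i^*$. With respect to the defining functions of the two
orbits, the normal derivative of $f$ is $X\mapsto T(Z_0)\Phi(X)T(Z_0)^*$.
Transversality therefore makes $\Phi$ injective on Hermitian $q\times q$ matrices. A
linear space of matrices of rank $\leq1$ consists of products $xy$ with either the
column $x$ or the row $y$ fixed. In both cases $\Phi$ would have rank at most
$1<q^2$.
\end{proof}

\section{Restriction to subgrassmannians}

For a subspace $L\subset V$ put $\Omega_L=\Omega\cap Gr(q,L)$. We consider only those
$L$ for which this affine space is nonempty. Restriction to $L$ means restriction to
$\Omega_L$. In this section $\dim L=q+s$ with $s\geq1$, and $P$ is an $r$-dimensional
space of polynomial $\kappa\times q$ matrices on $\Omega_L$. Let $h_j$ be the
dimension of the restriction of $P$ to a generic $(q+j)$-dimensional subspace of $L$.
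Thus $h_0\leq\dots\leq h_s=r$, and $h_0\geq1$ if $r\geq1$.

\begin{lemma}\label{restrict}
If $h_j=h_{j+1}$, then $h_j=r$. In particular $h_j\geq\min(r,h_0+j)$.
\end{lemma}

\begin{proof}
Let $\mathcal K(M)\subset P$ be the kernel of restriction to $M$. For a generic pair
$M,M'\in Gr(q+j,L)$ with $\dim(M+M')=q+j+1$, the hypothesis gives
$\mathcal K(M)=\mathcal K(M+M')=\mathcal K(M')$. So the rational map $\mathcal K$ is
constant on generic lines of $Gr(q+j,L)$. Their directions span the tangent space,
hence $\mathcal K$ is constant. The elements of its value vanish on a dense subset of
$\Omega_L$, and so are zero.
\end{proof}

For $\lambda\in L^*$ let $Z\lambda$ be the column of values of $\lambda$ on the rows
of $Z$, and let $A\cdot\lambda$ be the function $Z\mapsto A(Z)Z\lambda$. For a
subspace $\Lambda\subset L^*$, let $P\cdot\Lambda$ be the span of these products.
Write $Z^\circ\subset L^*$ for the annihilator of $Z$. For $q=\kappa=1$, the first
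estimate below is the Macaulay bound used in \cite{GH}.

\begin{lemma}\label{growth}
Let $\tau\in\{0,1\}$. If $\tau=1$, assume that some element of $P$ has generic rank at
least $2$. Let $\delta$ be the dimension of the space of elements of $P\cdot L^*$
vanishing at a generic point $Z\in\Omega_L$. Then
\begin{equation}\label{macaulay}
\delta\geq\sum_{j=1}^s\min(r,j+1+\tau).
\end{equation}
For $\tau=0$ the same bound holds for $\dim P\cdot Z^\circ$. If $h_{s-1}<r$, then
$\delta\geq\sum_{j=1}^s(j+1+\tau)$.
\end{lemma}

\begin{proof}
We may assume $r\geq1$. Choose generic $\lambda_1,\dots,\lambda_s\in L^*$, and put
$$L_j=\{\lambda_{j+1}=\dots=\lambda_s=0\},\qquad Z=L_0.$$
Take the elements of $P\cdot L^*$ that vanish on $L_{j-1}$, and let $\delta_j$ be the
dimension of their restriction to $L_j$. Let $\gamma_j$ be the dimension of the
restriction of $P\cdot\lambda_j$ to $L_j$. Then
$$\delta=\sum\delta_j,\qquad\delta_j\geq\gamma_j,\qquad
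\dim P\cdot Z^\circ\geq\sum\gamma_j.$$

\emph{Case 1: $h_0\geq2+\tau$.} The values of $\lambda_j$ on the $q$ rows are
independent affine functions on $\Omega_{L_j}$ which define $\Omega_{L_{j-1}}$. If
$A\cdot\lambda_j=0$ on $L_j$, differentiation with respect to them gives $A=0$ on
$L_{j-1}$. So $\gamma_j\geq h_{j-1}\geq\min(r,j+1+\tau)$.

\emph{Case 2: $h_0=1+\tau$.} We claim that, for a generic column $y\in\C^q$, the map
$X\mapsto Xy$ is injective on the space of values of $P$ at a generic point. This is
clear for $\tau=0$. For $\tau=1$ take a basis $X_1,X_2$ of that space with $X_1$ of
rank $\geq2$. If $X_1y\wedge X_2y$ vanished identically, unique factorization of
products of linear forms would give $X_2\in\C X_1$. This proves the claim. Hence
$\gamma_j=h_j\geq\min(r,j+1+\tau)$.

\emph{Case 3: $h_0=\tau=1$.} The elements of $P$ are multiples, by rational functions,
of one element $X$ of generic rank $\geq2$. For generic $\lambda\in L^*$, the columns
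$X\cdot\lambda_j$ and $X\cdot\lambda$ are independent at a generic point of
$\Omega_{L_j}$. Let $A,B\in P$ with $B=0$ on $L_{j-1}$. Then
$A\cdot\lambda_j+B\cdot\lambda$ vanishes on $L_{j-1}$, and it vanishes on $L_j$ only if
both $A$ and $B$ do. So $\delta_j\geq h_j+(h_j-h_{j-1})$. By Lemma~\ref{restrict},
this bound equals $r$ if $h_j=h_{j-1}$, and is at least $j+2$ otherwise.

Finally, if $h_{s-1}<r$, then $h_j\geq h_0+j$ for all $j$. The same estimates then give
$\delta_j\geq j+1+\tau$ in each case.
\end{proof}

\section{Factorization of the normal derivative}

If $L\perp M$, then $\Omega_L\times\Omega_M\subset\Sigma$. Let $\rho(L,M)$ be the
dimension of the space of functions on $\Omega_L$ spanned by the columns of
$C(\cdot,W)$, $W\in\Omega_M$. For $M=L^\perp$ we denote this space by $P_L$. Since row
rank equals column rank, $\rho(L,M)=\rho(M,L)$.

For $i+j\leq n$, the orthogonal pairs with $\dim L=q+i$ and $\dim M=q+j$ are
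parametrized by the flags $L\subset M^\perp$, so they form an irreducible variety.
The function $\rho$ is lower semicontinuous on it. Let $\rho_{i,j}$ be its maximum,
which is also its generic value. These numbers are symmetric and nondecreasing in
$i,j$.

\begin{proposition}\label{factor}
Suppose that $1\leq t\leq n/2$ and $\rho_{t-1,n-t}=\rho_{t,n-t}=r\geq1$. Then there are
polynomial $\kappa\times q$ matrices $A_1,\dots,A_r$ on $\Omega$ and signs $\eps_i$
such that
\begin{equation}\label{C-factor}
C(Z,W)=\sum_{i=1}^r\eps_iA_i(Z)\otimes\overline{A_i(W)}\quad\text{on }\Sigma.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: stability of the rank.} For generic $L$ of dimension $q+t$, restriction
to a generic hyperplane is injective on $P_L$, hence on all its subspaces. Therefore
$\rho_{t-1,j}=\rho_{t,j}$ for $j\leq n-t$. Lemma~\ref{restrict} gives
$\rho_{i,j}=\rho_{t-1,j}$ for $i\geq t$ and $i+j\leq n$. By symmetry,
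\begin{equation}\label{stable}
\rho_{i,j}\leq r\ \text{ for all }i,j,\qquad \rho_{i,j}=r\ \text{ for }i,j\geq t-1.
\end{equation}

Call a pair $L\subset L'$ \emph{regular} if $\rho(L,L'^\perp)=r$. This is an open
condition. If it holds and $L\subset L_1\subset L_2\subset L'$, then restriction
$P_{L_2}\to P_{L_1}$ is an isomorphism. Indeed, its rank is
$\rho(L_1,L_2^\perp)\geq r$, and both spaces have dimension at most $r$. Put
$c=q+t-1$. Since $n-t-1\geq t-1$, a generic pair of dimensions $(c,c+2)$ is regular by
\eqref{stable}.

\medskip
\emph{Step 2: compatible bases.} Choose a generic $c$-dimensional space $L_0$, a
complement $U$ of $L_0$ and a generic basis $\xi_1,\xi_2,\dots$ of $U$. Then all pairs
$L_0\subset L_0+\C\xi_i+\C\xi_j$ are regular. For small $x\in L_0^*\otimes U$, let $L_x$
be the graph of $x$. Call $\xi\in U$ \emph{admissible} if it is one of the $\xi_i$, or
if $\xi=\xi_1+\sum_{j\geq2}c_j\xi_j$ with small $c_j$.

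A \emph{move along} an admissible $\xi$ replaces $x$ by $x'=x+\lambda\otimes\xi$, with
$\lambda\in L_0^*$ small. Since $L_x+\C\xi=L_{x'}+\C\xi$, the restriction isomorphisms
$$P_{L_x}\longleftarrow P_{L_x+\C\xi}\longrightarrow P_{L_{x'}}$$
identify $P_{L_x}$ with $P_{L_{x'}}$. Suppose that the directions of a sequence of
moves lie in a $2$-plane $\Pi$ for which $L_x\subset L_x+\Pi$ is regular. Then all the
identifications are induced by restriction from $P_{L_x+\Pi}$. Their composite thus
depends only on the endpoints. In particular, moves along $\xi_i$ and $\xi_j$ commute,
and successive moves along one direction combine into a single move.

Transport a basis of $P_{L_0}$ to $P_{L_x}$ by moving along $\xi_1,\xi_2,\dots$ in turn.
We write the result as a $\kappa q\times r$ matrix $a_x$ on $\Omega_{L_x}$. It depends
holomorphically on $x$, because each space $P_L$ involved has a basis of columns of
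matrices $C(\cdot,W)$ with $\overline W$ locally holomorphic in $L$. By commutativity,
the family $a_x$ is preserved by all moves along the $\xi_i$. A move along
$\xi_1+\dots+c_j\xi_j$ is the composite of a move along
$\xi_1+\dots+c_{j-1}\xi_{j-1}$ and a move along $\xi_j$. These directions span a plane
close to $\C\xi_1+\C\xi_j$, so regularity holds. By induction on $j$, the family $a_x$
is preserved by all admissible moves.

Define $b_x$ on $\Omega_{L_x^\perp}$ by
$$C(Z,W)=a_x(Z)b_x(W)^*,\qquad Z\in\Omega_{L_x},\ W\in\Omega_{L_x^\perp}.$$
For a nontrivial move from $x$ to $x'$, the bases $a_x$ and $a_{x'}$ are restrictions
of one basis of $P_{L_x+L_{x'}}$. Hence
\begin{equation}\label{agree}
a_x=a_{x'}\ \text{ on }L_x\cap L_{x'},\qquad
b_x=b_{x'}\ \text{ on }L_x^\perp\cap L_{x'}^\perp.
\end{equation}

\medskip
\emph{Step 3: local factorization.} Put $L'=L_0+\C\xi_1$, and fix
$Z_1\in\Omega_{L_0}$ and $W_1\in\Omega_{L'^\perp}$. For $Z$ near $Z_1$, the set
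$\{x:Z\subset L_x\}$ is an affine space passing near $0$. Its direction is spanned by
tensors $\lambda\otimes\xi_i$. For $W$ near $W_1$ we have $U+W^\perp=V$. So
$\{x:L_x\perp W\}$ is an affine space passing near $0$, with direction
$L_0^*\otimes(U\cap W^\perp)$. The space $U\cap W^\perp$ varies continuously and
contains $\xi_1$ when $W=W_1$. It is therefore spanned by admissible vectors.

By \eqref{agree}, $a_x(Z)$ and $b_x(W)$ are thus independent of the small parameter
$x$. They define holomorphic matrices $a$ near $Z_1$ and $b$ near $W_1$. For
$(Z,W)\in\Sigma$ near $(Z_1,W_1)$ there is a small $x$ with
$Z\subset L_x\subset W^\perp$. We obtain there
\begin{equation}\label{ab}
C(Z,W)=a(Z)b(W)^*.
\end{equation}

\medskip
\emph{Step 4: the factors are polynomial.} For $L$ near $L'$ we have
$\rho(L,L^\perp)=r$. By \eqref{ab} and the identity theorem, the columns of $a$
restrict to a basis of $P_L$, and those of $b$ to a basis of $P_{L^\perp}$. So these
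restrictions are polynomials of uniformly bounded degree.

An affine line in $\Omega$ whose direction has rank one consists of $q$-planes spanning
a $(q+1)$-dimensional space. Since $\dim L'>q$, there is such a line through $Z_1$ in
$\Omega_{L'}$. Every nearby line of this kind lies in some $\Omega_L$ with $L$ near
$L'$, and the directions of these lines span all directions. In suitable linear
coordinates, $a$ is therefore a polynomial of bounded degree in each variable. Hence
it is a polynomial. The same holds for $b$, since $\dim L'^\perp>q$. Now \eqref{ab}
holds on all of $\Sigma$.

\medskip
\emph{Step 5: symmetry.} By Hermitian symmetry we also have $C(Z,W)=b(Z)a(W)^*$. For
generic $L$ of dimension $c$ or $c+1$, both $a$ and $b$ restrict to bases of $P_L$.
Thus $b=ag_L$ on $L$ for a unique invertible matrix $g_L$. For generic $L_1,L_2$ of
dimension $c$ with $\dim(L_1+L_2)=c+1$, we get $g_{L_1}=g_{L_1+L_2}=g_{L_2}$. As in
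Lemma~\ref{restrict}, $g_L$ is a constant $g$. So $a(Z)(g-g^*)a(W)^*=0$ on $\Sigma$.
The columns of $a$ are independent on generic $L$ and $L^\perp$, hence $g=g^*$.
Diagonalizing this Hermitian form gives \eqref{C-factor}.
\end{proof}

\section{Vanishing of the remainder and the proof of Theorems}

Let $R_L$ be the space of functions on $\Omega_L$ spanned by the columns of $H$, and
let $L_\sharp\subset V'$ be the span of the rows of all $H(Z)$, $Z\in\Omega_L$. Then
$\dim R_L=\dim L_\sharp$. By Lemma~\ref{hull},
\begin{equation}\label{sharp}
L\perp M\quad\Longrightarrow\quad L_\sharp\perp M_\sharp.
\end{equation}

\begin{proposition}\label{key}
Let $\tau\in\{0,1\}$, where $\tau=1$ is allowed only if $q>1$ and $f$ is transversal.
Let $1\leq s\leq n$ and $\tau\leq k\leq s+\tau$, with $2s\leq n$ or $k\leq n-s$. Suppose
that, for generic $L$ of dimension $q+s$,
\begin{equation}\label{small}
\dim L_\sharp-q'<(k+1)s-\binom{k-\tau}2 .
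\end{equation}
Then $K(Z,W)=\sum_{i=1}^r\eps_iA_i(Z)Q(Z,W)A_i(W)^*$ with $r\leq k$ and linearly
independent polynomial matrices $A_i$.
\end{proposition}

\begin{proof}
For generic $L$, let $\widehat P_L$ be the space of polynomial $\kappa\times q$ matrices
$A$ on $\Omega_L$ with $A\cdot L^*\subset R_L$. The columns of such an $A$ lie in $R_L$,
because $Z=(I_q,z,u)$. So $\widehat P_L$ has finite dimension.

Let $W\in\Omega_{L^\perp}$ and $\lambda_1,\dots,\lambda_q\in L^*$. There is a line
$W_\zeta=W+\bar\zeta\dot W$ in $\Omega$ such that
\begin{equation}\label{line}
Q(Z,W_\zeta)=\zeta\,(Z\lambda_1,\dots,Z\lambda_q),\qquad Z\in\Omega_L.
\end{equation}
Indeed, let the rows of $\dot W$ represent the $\lambda_\beta$ through the Hermitian
form, and subtract a left multiple of $W$ to make the first block of $\dot W$ zero.
The columns of $K(\cdot,W_\zeta)$ restrict to elements of $R_L$. Taking the coefficient
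of $\zeta$ in \eqref{C}, with only one $\lambda_\beta$ nonzero, we obtain
$$P_L\subset\widehat P_L.$$

Since $H$ has generic rank $\geq q'$, the elements of $R_L$ vanishing at a generic point
form a space of dimension at most $\dim L_\sharp-q'$. The right-hand side of
\eqref{small} equals $\sum_{j=1}^s\min(k+1,j+1+\tau)$. We apply Lemma~\ref{growth} to
$\widehat P_L$, using Lemma~\ref{trans} if $\tau=1$. It gives
$\dim\widehat P_L\leq k$, and also
\begin{equation}\label{inj}
\text{restriction to a generic hyperplane of $L$ is injective on $\widehat P_L$.}
\end{equation}

Put $r=\dim P_L=\rho_{s,n-s}\leq k$. We claim that \eqref{C-factor} holds. If $r=0$,
then $C=0$. Let $r\geq1$. If $2s\leq n$, Proposition~\ref{factor} applies with $t=s$, by
\eqref{inj}. Otherwise put $t=n-s$, so that $r\leq t<n/2$. Then $\rho_{t,n-t}=r$ by
symmetry, and $\rho_{t-1,n-t}\geq\min(r,t)=r$ by Lemma~\ref{restrict}. So
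Proposition~\ref{factor} applies again.

As $\dim P_L=r$, the $A_i$ restrict to a basis of $P_L$. Consider the remainder
$$K_2(Z,W)=K(Z,W)-\sum_{i=1}^r\eps_iA_i(Z)\,ZJW^*A_i(W)^*.$$
For every $W\in\Omega$, the columns of the sum restrict to elements of
$P_L\cdot L^*\subset R_L$. Hence the columns of $K_2(\cdot,W)$ restrict to elements of
$R_L$.

Suppose $K_2\neq0$. By \eqref{C-factor}, its order of vanishing $\nu$ along $\Sigma$ is
at least $2$. Let $D(Z,W;Q)$ be its leading term, a form of degree $\nu$ in $Q$ with
coefficients on $\Sigma$. Choose generic $L$ and $W\in\Omega_{L^\perp}$, so that
$D(\cdot,W;\cdot)$ is not identically zero on $\Omega_L$. By \eqref{line}, the
coefficient of $\zeta^\nu$ in $K_2(Z,W_\zeta)$ is
$$D(Z,W;Z\lambda_1,\dots,Z\lambda_q).$$
One of its columns is a nonzero homogeneous polynomial map $(L^*)^q\to R_L$ of degree
$\nu\geq2$. For suitable $\beta,\gamma$, the second derivative of this map with respect
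to $\lambda_\beta$ and $\lambda_\gamma$, at a suitable point, is a nonzero bilinear map
$L^*\times L^*\to R_L$. It has the form
$$(\lambda,\lambda')\longmapsto B_{\lambda'}\cdot\lambda,\qquad
B_{\lambda'}(Z)=\sum_{\alpha=1}^q(Z\lambda')_\alpha\,\Gamma_\alpha(Z),$$
with polynomial $\kappa\times q$ matrices $\Gamma_\alpha$. So for generic $\lambda'$,
the matrix $B_{\lambda'}$ is a nonzero element of $\widehat P_L$ vanishing on the
hyperplane $\ker\lambda'$. This contradicts \eqref{inj}. Hence $K_2=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b),(c)]
If $L$ is null, then $L_\sharp$ is null by \eqref{sharp}, and so
$\dim L_\sharp\leq\ell'$. By Zariski density this bound holds for generic $L$ of
dimension $\ell$. Apply Proposition~\ref{key} with $s=d\leq n/2$, taking $\tau=0$ for
(b) and $\tau=1$ for (c). Lemmas~\ref{hull} and~\ref{gram} then give $\mu(f)\leq k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(d)]
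Let $\mathbf e_1,\dots,\mathbf e_{\ell+m}$ be an orthonormal basis of $V$ whose first
$\ell$ vectors are negative. Put
$$Z_0=\operatorname{span}\{\mathbf e_j+\mathbf e_{\ell+j}:j\leq q\},\qquad
E=\operatorname{span}\{\mathbf e_j+\mathbf e_{\ell+j}:j\leq\ell\}.$$
The space $V_1=\operatorname{span}\{\mathbf e_j:j\geq q\}$ has negative coordinates
$y_-=(y_1,\dots,y_{d+1})$ and $m$ positive coordinates $y_+$. For $Z$ near $Z_0$, the
line $Z\cap V_1$ has a holomorphic generator $y(Z)=\sigma(Z)Z$ with $y_1=1$, where
$\sigma$ is a row of length $q$.

Let $1\leq r\leq d+1$. The polynomial
$$(\|y_+\|^2-\|y_-\|^2)(|y_1|^2+\dots+|y_r|^2)$$
is a real combination of squared moduli of distinct monomials, with
$r(d+1)-\binom r2$ negative and $rm$ positive coefficients. These monomials, rescaled
and evaluated at $y(Z)$, define a CR map $f_r$ with
$$q'=1,\qquad d'=rd-\binom{r-1}2.$$
It satisfies \eqref{kernel} with $A_i=y_i\sigma$ and $\eps_i=1$. The $A_i$ are
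independent on $Gr(q,E)$, because $y_1,\dots,y_{d+1}$ are coordinates on $E\cap V_1$. So
the first order coefficient of $F(Z)J'F(W)^*$ along $\Sigma$ is a kernel of rank $r$ on
$Gr(q,E)\times Gr(q,E)$ near $(Z_0,Z_0)$. Any identity \eqref{kernel} thus needs at
least $r$ terms, and $\mu(f_r)=r$.

The map $Z\mapsto Z\oplus f_r(Z)$ is a transversal embedding with
$d'=(r+1)d-\binom{r-1}2$. By the same argument its multiplicity is $r+1$. The maps
$f_{k+1}$ and $Z\oplus f_k(Z)$ show that (b) and (c) are optimal.

In the same way, $\|y_+\|^4-\|y_-\|^4$ defines a map $f_\infty$ with $q'=1$,
$\ell'=\binom{d+2}2$ and $m'=\binom{m+1}2$. So $d'=d(d+3)/2$. Its components are
linearly independent, and comparing the ranks of the two kernels in \eqref{kernel}
gives $(\ell+m)\mu(f_\infty)\geq\binom{m+1}2$. Hence $\mu(f_\infty)>m/4$, while $m$ can be
arbitrarily large for fixed $q$ and $d$. The transversal embedding
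$Z\oplus f_\infty(Z)$ has $d'=d(d+5)/2$ and satisfies the same lower bound. Larger values
of $d'$ are obtained by adding hyperbolic planes to $V'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-one}]
The first two assertions are the cases $k=0,1$ of Theorem~\ref{main}(b). If $f$ is
transversal, its normal derivative $X\mapsto\pm A(Z_0)XA(Z_0)^*$ is injective, so
$A(Z_0)$ has rank $q$. After multiplying $F$ on the left by an invertible holomorphic
matrix, we have $A=\binom{I_q}{0}$. Then $\iota$ is defined on all of $V$ and is
injective. The space $\iota(V)^\perp$ is nondegenerate with at most $\ell'-\ell$ negative
squares, and it contains $N$. Hence $\dim N\leq\ell'-\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{codim}]
Choose $L$ of dimension $q+k$ with both $L$ and $L^\perp$ generic. By \eqref{sharp},
$$(\dim L_\sharp-q')+(\dim(L^\perp)_\sharp-q')\leq n'<(k+1)n-2\binom k2 .$$
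So \eqref{small} holds with $\tau=0$ for $s=k$ or for $s=n-k$. It cannot hold for $s=0$.
Proposition~\ref{key} gives $\mu(f)\leq k$.

In all three situations let $A_1,\dots,A_r$ be given by Proposition~\ref{key}, and assume
$r\geq1$. Let $P$ be their span. Let $\iota:B\to V'$ be the map of Lemma~\ref{gram} for
$H$, and choose a generic null plane $Z_1$. By duality, the image of $B$ in $(V/Z_1)^r$
has dimension $\dim P\cdot Z_1^\circ$. By Lemma~\ref{growth} with $L=V$, this is at least
$rp-\binom{r-1}2$. Therefore the image of $B\cap(Z_1^\perp)^r$ in $(Z_1^\perp/Z_1)^r$ has
codimension at most $\binom{r-1}2$. The latter space has $r_+d+r_-e$ negative and
$r_+e+r_-d$ positive squares.

On the other hand, $\iota$ sends $B\cap(Z_1^\perp)^r$ into the orthogonal complement of
the row space of $H(Z_1)$. This row space is null of dimension $\geq q'$. Its orthogonal
complement thus has at most $d'$ negative and at most $e'$ positive squares. This proves
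\eqref{signs}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-gap}]
Put $k_1=k+1$ if $k\leq4$, and $k_1=k+2$ if $k\geq5$. Then $2k_1\leq n$ and
$$(k+1)n-\binom k2\leq(k_1+1)n-k_1(k_1-1).$$
For $k\leq4$ this inequality says $n\geq k(k+3)/2$, which follows from $n\geq14$. For
$k\geq5$ it says $4n\geq k^2+7k+4$, which follows from $2n\geq k^2+k+2$. So
Theorem~\ref{codim} gives \eqref{form} with $r\leq k+2$. If $r\geq1$, then \eqref{signs},
with $d=d'=0$, gives $r_-n\leq\binom{k+1}2<n$. Hence $r_-=0$ and
$rn-\binom{r-1}2\leq n'$, which forces $r\leq k$.

By the proof of Lemma~\ref{gram}, the planes $f(Z)$ span $N\oplus B''$, where $B''$ is the
image of $\iota$. This space is nondegenerate, with at most $kq$ negative and at most $kp$
positive squares. For null $Z$, the space $f(Z)+N$ is null and $f(Z)$ is a maximal null
subspace. So $N\subset f(Z)$, and by the identity theorem this holds for all $Z$. It
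remains to put $g(Z)=f(Z)\cap B''$.
\end{proof}

\begin{thebibliography}{HLTX}

\bibitem[BEH]{BEH} M. S. Baouendi, P. Ebenfelt and X. Huang, \emph{Holomorphic mappings
between hyperquadrics with small signature difference}, Amer. J. Math. 133 (2011).

\bibitem[BH]{BH} M. S. Baouendi and X. Huang, \emph{Super-rigidity for holomorphic mappings
between hyperquadrics with positive signature}, J. Differential Geom. 69 (2005).

\bibitem[BM]{BM} S. Bochner and W. T. Martin, \emph{Several Complex Variables}, Princeton
University Press, 1948.

\bibitem[BP]{BP} A. Boggess and J. Polking, \emph{Holomorphic extension of CR functions},
Duke Math. J. 49 (1982).

\bibitem[F]{F89} F. Forstneri\v c, \emph{Extending proper holomorphic mappings of positive
codimension}, Invent. Math. 95 (1989).

\bibitem[G1]{G24} Y. Gao, \emph{Hermitian rank and rigidity of holomorphic mappings},
arXiv:2402.07126.

\bibitem[G2]{G26a} Y. Gao, \emph{Gap phenomenon of holomorphic maps between Shilov
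boundaries of type-I bounded symmetric domains}, arXiv:2608.01259.

\bibitem[G3]{G26b} Y. Gao, \emph{A high-rank gap theorem for type-I bounded symmetric
domains}, arXiv:2609.06348.

\bibitem[GN1]{GN21} Y. Gao and S.-C. Ng, \emph{Local orthogonal maps and rigidity of
holomorphic mappings between real hyperquadrics}, arXiv:2110.04046.

\bibitem[GN2]{GN24} Y. Gao and S.-C. Ng, \emph{A hyperplane restriction theorem for
holomorphic mappings and its application for the gap conjecture}, Math. Ann. 388 (2024).

\bibitem[GH]{GH} D. Grundmeier and J. Halfpap Kacmarcik, \emph{An application of Macaulay's
estimate to sums of squares problems in several complex variables}, Proc. Amer. Math. Soc.
143 (2015).

\bibitem[GLV]{GLV} D. Grundmeier, J. Lebl and L. Vivas, \emph{Bounding the rank of Hermitian
forms and rigidity for CR mappings of hyperquadrics}, arXiv:1110.4082.

\bibitem[H]{H99} X. Huang, \emph{On a linearity problem for proper holomorphic maps between
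balls in complex spaces of different dimensions}, J. Differential Geom. 51 (1999).

\bibitem[HJY]{HJY} X. Huang, S. Ji and W. Yin, \emph{Recent progress on two problems in
several complex variables}, Proceedings of the ICCM 2007.

\bibitem[HLTX]{HLTX} X. Huang, J. Lu, X. Tang and M. Xiao, \emph{Proper mappings between
indefinite hyperbolic spaces and type I classical domains}, Trans. Amer. Math. Soc. 375
(2022).

\bibitem[K]{K} S.-Y. Kim, \emph{Holomorphic maps between closed $SU(\ell,m)$-orbits in
Grassmannian}, arXiv:1809.01933.

\bibitem[KZ]{KZ} S.-Y. Kim and D. Zaitsev, \emph{Rigidity of CR maps between Shilov
boundaries of bounded symmetric domains}, Invent. Math. 193 (2013).

\bibitem[N]{Ng} S.-C. Ng, \emph{Cycle spaces of flag domains on Grassmannians and rigidity
of holomorphic mappings}, Math. Res. Lett. 19 (2012).

\bibitem[WYZ]{WYZ} Z. Wang, C. Yue and X. Zhou, \emph{A proof of Ebenfelt's weak SOS
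conjecture}, arXiv:2609.27665.

\bibitem[X]{X} M. Xiao, \emph{A theorem on Hermitian rank and mapping problems}, preprint,
2021.

\end{thebibliography}

\end{document}
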